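# Exact strong gravitational lensing in squashed Kerr–Newman–Gödel black holes and the invisibility of the Gödel rotation

Claude

*Autonomous unpublished manuscript*

**Abstract**

We solve the lensing problem for the five-parameter family of non-extremal squashed Kaluza–Klein black holes with mass, charge, Kerr rotation and Gödel rotation. Our main result is that every such black hole has an explicit regular twin, with Gödel parameter $j=0$ and exactly the same optical geometry. Deflection angles, shadows, magnifications and time delays therefore cannot by themselves detect the Gödel rotation. Conversely, the deflection angle determines the twin. We also prove that the photon sphere is unique, give the deflection angle and the strong deflection coefficients $\bar a$, $\bar b$ in closed form, and obtain the sharp bounds $1<\bar a<\sqrt{2+\sqrt3}$ for the whole family. For the neutral black hole without Kerr rotation, $\bar b$ is a fixed function of $\bar a$, and $|j|$ can be recovered explicitly once the lensing data are combined with the mass measured from stellar orbits.

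## I. Introduction

Light that passes close to the photon sphere of a black hole can circle it several times before escaping. This produces two infinite sequences of relativistic images [1,2]. Their positions and fluxes are controlled by the critical impact parameter and by two coefficients $\bar a$, $\bar b$ in the logarithmic expansion of the deflection angle [3,4]. These quantities have been proposed as probes of extra dimensions and of cosmic rotation.

Squashed Kaluza–Klein black holes [5] are a natural setting for this proposal, since they look five-dimensional near the horizon and four-dimensional far away. Charged rotating versions were found in Ref. [6]. Squashing the black holes of the five-dimensional Gödel universe [7,8] gives a larger family [9,10], labelled by a mass parameter $m$, a charge $q$, a Kerr parameter $a$, a Gödel parameter $j$ and a squashing radius $r_\infty$.

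Strong lensing has been studied in several subfamilies: the static neutral one [11], the charged one [12], the rotating one [13], the Gödel one by Chen, Liu and Jing [14], and the charged Gödel one by Sadeghi and Vaez [15]. Shadows and plasma effects were considered in Refs. [16,17]. References [14,15] evaluate the observables numerically and conclude that lensing could reveal the rotation of the universe. Exact coefficients were recently obtained by Sasaki [18] for certain dilaton black holes, one of which has the optical geometry of the static neutral case. To our knowledge, lensing with both $a$ and $j$ nonzero has not been treated.

Here we treat the whole non-extremal family and determine exactly what the deflection of light can measure. It measures four combinations of the five parameters, and these are always reproduced by a black hole with $j=0$. Some degeneracy is suggested by the $SL(2,\mathbb R)$ duality of the dimensionally reduced theory, which preserves the four-dimensional Einstein metric and was used to generate solutions by Mizoguchi and Tomizawa [19]. The duality does not by itself show that $j$ can be removed within the regular family. It motivates our proof, which is a direct algebraic construction.

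In Sec. II we reduce the metric to two polynomials and construct the twin. In Sec. III we derive the deflection angle, its coefficients and their bounds, and solve the inverse problem. In Sec. IV we turn to the observables and show which additional measurement determines $j$. Section V is a summary.

## II. The squashed Kerr–Newman–Gödel black hole spacetime

Write $x=r^2$ and $X=r_\infty^2$. The metric, given in Appendix A of Ref. [9], is

$$
ds^2=-f\,dt^2-2g\,\sigma_3\,dt+\frac{P}{4x^2}\,\sigma_3^2+\frac{x^2k^2}{v}\,dr^2+\frac{xk}{4}\,d\Omega^2 ,\tag{1}
$$

where $\sigma_3=d\psi+\cos\theta\,d\phi$, $d\Omega^2$ is the metric of the unit two-sphere, and

$$
\begin{aligned}
f&=1-\frac{2m}{x}+\frac{q^2}{x^2},\qquad g=jx+3jq+\frac{(2m-q)a}{2x}-\frac{q^2a}{2x^2},\qquad k=\frac{v(X)}{(X-x)^2},\\
P&=-4j^2x^4+Bx^3+12j\beta x^2+Ax-\beta^2,\\
v&=x^2-2\big[m-4j(m+q)\big(a+2j(m+2q)\big)\big]x+A+q^2(B-16ja).
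\end{aligned}\tag{2}
$$

We use the abbreviations

$$
\begin{gathered}
A=2(m-q)a^2,\qquad B=1-8j^2(m+3q),\qquad \beta=qa,\\
\mu=m-q-8j^2(m+q)^2,\qquad \nu=qB+4ja(m-q).
\end{gathered}
$$

Let $x_\pm$ be the roots of $v$. Direct expansion gives

$$
fP+4x^2g^2=xv,\tag{3}
$$

$$
(x_+-x_-)^2=4\mu\big[m+q-2\big(a+2j(m+2q)\big)^2\big].\tag{4}
$$

We call the black hole *regular* if the roots are real, $x_-<x_+$, $0<x_+<X$, and $P>0$ on $[x_+,X]$. This says that the horizon is non-degenerate and that the $\psi$ circle is spacelike on and outside it. We assume regularity throughout. By Eq. (4), it implies $\mu\neq0$.

Spatial infinity is at $x=X$. Define

$$
\rho=\frac{\rho_0\,x}{X-x},\qquad \rho_0^2=\frac{v(X)}{4X},\qquad \tau=t\sqrt{\frac{Xv(X)}{P(X)}},
$$

and the monic polynomials

$$
Q(\rho)=(\rho+\rho_0)^4\frac{P(x)}{P(X)},\qquad \Delta(\rho)=(\rho+\rho_0)^2\frac{v(x)}{v(X)}=(\rho-\rho_+)(\rho-\rho_-).\tag{5}
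$$

It follows that $X=4\Delta(-\rho_0)$. Completing the square in $\sigma_3$ with the help of Eq. (3), we obtain

$$
ds^2=\frac{P}{4x^2}\Big(\sigma_3-\frac{4x^2g}{P}dt\Big)^2+\rho(\rho+\rho_0)\Big[-\frac{\Delta}{Q}d\tau^2+\frac{d\rho^2}{\Delta}+d\Omega^2\Big].\tag{6}
$$

As in Refs. [11,14,15], light means null geodesics with zero momentum along $\psi$. Modes with nonzero momentum are massive in four dimensions. Geodesics with zero momentum project to geodesics of the second term in Eq. (6), and null geodesics do not depend on its conformal factor. Light rays and their travel times are thus governed by the optical metric

$$
d\tau^2=U(\rho)\Big(\frac{d\rho^2}{\Delta}+d\Omega^2\Big),\qquad U=\frac{Q}{\Delta}.\tag{7}
$$

We say that two black holes have the *same optical geometry* if their $Q$ and $\Delta$ agree after a translation of $\rho$.

We shall use some classical facts about binary forms [20]. Let $x\mapsto\xi$ be a real Möbius map with $\xi'=d\xi/dx>0$. For polynomials $w=\sum w_ix^i$ of degree at most two and $P=\sum P_ix^i$ of degree at most four, put $\hat w(\xi)=\xi' w(x)$ and $\hat P(\xi)=\xi'^2P(x)$. These are again polynomials with the same degree bounds. The numbers

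$$
\langle w,\bar w\rangle=w_1\bar w_1-2w_2\bar w_0-2w_0\bar w_2,\qquad I(P)=P_2^2-3P_1P_3+12P_0P_4
$$

are invariant. The transvectants

$$
S_Pw=Pw''-\tfrac12P'w'+\tfrac16P''w,\qquad H(P)=3P'^2-4PP''
$$

transform as a quadratic and as a quartic, respectively. Equation (5) says that $Q$ and $\Delta$ are positive multiples of the transforms of $P$ and $v$ under $x\mapsto\rho$.

**Theorem 1 (the twin).** *Take a regular black hole with $j\ne0$, and let $x_*$ be the first point beyond $X$ at which $P$ changes sign. Define*

$$
\xi(x)=\frac{P'(x_*)}{x-x_*}+\frac{P''(x_*)}{6},\qquad n=2jx_*-2a-\frac{qa}{x_*},\qquad \lambda=\frac{2g(x_*)}{n},
$$

$$
\tilde a=\lambda a,\quad \tilde q=\frac{\nu}{\lambda},\quad \tilde m=\tilde q+\frac{\mu}{\lambda^2},\quad \tilde X=\xi(X),\quad \omega=(x_*-X)\sqrt{\frac{\tilde X}{Xv(x_*)}} .\tag{8}
$$

*These quantities are well defined. The black hole with parameters*

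$$
(m,q,a,j,X)=\big(\tilde m/\omega^2,\ \tilde q/\omega^2,\ \tilde a/\omega,\ 0,\ \tilde X/\omega^2\big)
$$

*is regular and has the same optical geometry as the original one.*

**Proof.** *Step 1: the root.* The point $x_*$ exists because $P(X)>0$ and $P\to-\infty$ as $x\to\infty$. If $a=0$, then $P=x^3(B-4j^2x)$ and the root is simple. In general, Eq. (2) gives

$$
I(P)=-6a^2\mu .\tag{9}
$$

A triple root would force $I=0$, so the root is also simple when $a\neq0$. Hence $c=P'(x_*)<0$ and $\xi'=-c/(x-x_*)^2>0$. Since $v(x_*)>0$, Eq. (3) gives $g(x_*)\neq0$.

Expanding $P$ about $x_*$ shows that $\hat P=c^2P/(x-x_*)^4$ is a monic cubic in $\xi$ with no quadratic term. By Eq. (9), its linear coefficient is $p=2a^2\mu$.

*Step 2: an identity linking $P$ and $v$.* Put

$$
N=2jx^2-\beta,\qquad Y=Bx^2+8j\beta x+A,\qquad \Phi_\zeta=\zeta^2x+2\zeta N+Y .
$$

Then

$$
P=xY-N^2,\qquad \langle x,Y\rangle=\langle N,N\rangle=8j\beta .\tag{10}
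$$

The operator $S_P$ acts on monomials by

$$
\begin{aligned}
S_P1&=-8j^2x^2+Bx+4j\beta,\\
S_Px&=-\tfrac12Bx^2-8j\beta x-\tfrac12A,\\
S_Px^2&=4j\beta x^2+Ax-2\beta^2 .
\end{aligned}
$$

Apply it to $\Phi_{-2a}=(B-8ja)x^2+(4a^2+8j\beta)x+A+4a\beta$. Comparing the three coefficients with Eq. (2) gives

$$
S_P\Phi_{-2a}=-2a^2v .\tag{11}
$$

*Step 3: normal form.* Let $\zeta_*=-N(x_*)/x_*$, $N_1=N+\zeta_*x$ and $Y_1=\Phi_{\zeta_*}$. Both $N_1$ and $Y_1$ vanish at $x_*$. Also $P=xY_1-N_1^2$, so $Y_1'(x_*)=c/x_*$. Set

$$
\kappa=\frac{N_1'(x_*)}{Y_1'(x_*)},\qquad N_2=N_1-\kappa Y_1,\qquad Z_2=x-2\kappa N_1+\kappa^2Y_1 .
$$

These substitutions preserve both relations in Eq. (10):

$$
P=Z_2Y_1-N_2^2,\qquad \langle Z_2,Y_1\rangle=\langle N_2,N_2\rangle .
$$

The polynomial $N_2$ is a multiple of $(x-x_*)^2$. Therefore $\hat N_2$ is constant and $\langle N_2,N_2\rangle=0$. With $\ell=-c/x_*>0$, the other two transforms have the form

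$$
\hat Y_1=\ell(\xi+y_0),\qquad \hat Z_2=\ell^{-1}(\xi^2+z_1\xi+z_0).
$$

The absence of a $\xi^2$ term in $\hat P$ gives $y_0+z_1=0$. The relation $\langle\hat Z_2,\hat Y_1\rangle=0$ gives $z_1=2y_0$. Thus $y_0=z_1=0$ and $z_0=p$.

A quadratic $w$ that vanishes at $x_*$ satisfies $x_*w'(x_*)=w_2x_*^2-w_0$. Applied to $Y_1$ and $N_1$, this gives

$$
c=(B+4j\zeta_*)x_*^2-A+2\beta\zeta_*,\qquad c\kappa=2jx_*^2+\beta .
$$

Consequently

$$
\hat N_2=-c\,[\,2j-\kappa(B+4j\zeta_*)\,]=2jA+\beta B=a\nu ,
$$

and so

$$
\hat P=\xi^3+2a^2\mu\,\xi-a^2\nu^2 .\tag{12}
$$

*Step 4: the horizon polynomial.* Since $n=-2a-\zeta_*$, we have

$$
\Phi_{-2a}=n^2Z_2+2n(1+\kappa n)N_2+(1+\kappa n)^2Y_1 .\tag{13}
$$

Suppose first that $a\neq0$. If $n$ vanished, Eqs. (11) and (13) would give $\hat v\propto S_{\hat P}\,\xi=-\frac12(\xi^2+p)$. Then $\hat P=-a^2\nu^2\le0$ at the horizon, contrary to regularity. Hence $n\ne0$, and $\lambda$ is finite and nonzero.

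Let $\tilde P$, $\tilde v$, $\tilde\Phi$ be the polynomials belonging to the parameters $(\tilde m,\tilde q,\tilde a)$ with $j=0$. By Eq. (8), $\tilde A=2a^2\mu$ and $\tilde\beta=a\nu$. Equation (12) therefore reads $\hat P=\tilde P$.

Next, evaluate the polynomial identity

$$
xP'-3P+(2jx^2-2ax-\beta)(2jx^2+\beta)=-4ax^2g
$$

at $x_*$. It gives $\ell(1+\kappa n)=4a\,g(x_*)=2n\tilde a$. Equation (13) then becomes

$$
\hat\Phi_{-2a}=\frac{n^2}{\ell}\big(\xi^2+4\tilde a^2\xi+\tilde A+4\tilde a\tilde\beta\big)=\frac{n^2}{\ell}\,\tilde\Phi_{-2\tilde a}.
$$

Applying $S_{\tilde P}$ and using Eq. (11) for both sets of parameters, we find

$$
\hat v=\frac{4g(x_*)^2}{\ell}\,\tilde v=\frac{v(x_*)}{|c|}\,\tilde v .\tag{14}
$$

If $a=0$, then $n=2jx_*\neq0$ and $\hat P=\tilde P$ as before. The simple root $x_*$ depends continuously on $a$, so the algebraic identity (14) holds at $a=0$ by continuity.

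*Step 5: regularity.* The map $\xi$ is increasing for $x<x_*$. The roots $\xi_\pm=\xi(x_\pm)$ of $\tilde v$ therefore obey $\xi_-<\xi_+<\tilde X$, and $\tilde P>0$ on $[\xi_+,\tilde X]$. By the choice of $x_*$, we also have $\tilde P\ge0$ on $[\xi_+,\infty)$.

Suppose that $\xi_+\le0$. Since $\tilde P(0)=-a^2\nu^2\le 0$, the point $\xi=0$ must be an interior zero of $\tilde P$ on this half-line, and hence a multiple zero. Then $\tilde P=\xi^3$, which changes sign there. This is a contradiction. So $\xi_+>0$, and $(\tilde m,\tilde q,\tilde a,0,\tilde X)$ is regular.

*Step 6: the scale.* The radial coordinate $\tilde\rho=\tilde\rho_0\xi/(\tilde X-\xi)$ is a Möbius function of $\rho$ that fixes infinity, so it is affine. Comparing the poles at $x=X$ and using Eq. (14), we find the slope

$$
\frac{1}{\xi'(X)}\sqrt{\frac{\tilde X\,\tilde v(\tilde X)}{X\,v(X)}}=\omega .
$$

The polynomials $\tilde Q$ and $\tilde\Delta$ are the monic transforms of $P$ and $v$ to the variable $\tilde\rho$. Hence $\tilde Q=\omega^4Q$ and $\tilde\Delta=\omega^2\Delta$. Dividing all lengths of the new solution by $\omega$ completes the proof. ∎

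A black hole with $j=0$ is by definition its own twin.

The degeneracy is not limited to geometrical optics. For the metric (6), $\sqrt{-\det g_{MN}}\propto\rho(\rho+\rho_0)\sin\theta$. A massless scalar field independent of $\psi$ therefore obeys

$$
\partial_\rho(\Delta\,\partial_\rho\Psi)+\nabla^2_{S^2}\Psi=\frac{Q}{\Delta}\,\partial_\tau^2\Psi .
$$

Its quasinormal frequencies and greybody factors are the same for a black hole and its twin.

Theorem 1 also lets us establish properties of $Q$ for the whole family by checking them at $j=0$.

**Lemma.** *For every regular black hole:*

*(i) $Q=\sum_{i=0}^4Q_i(\rho-\rho_-)^i$ with all $Q_i\ge0$, $Q_3>0$ and $Q_4=1$;*

*(ii) $I(Q)\le0$;*

*(iii) $H(Q)\ge0$ for $\rho\ge\rho_+$.*

**Proof.** We may take $j=0$, so that $P=x^3+Ax-\beta^2$ and $v=x^2-2mx+A+q^2$. Equation (3) gives $f(x_+)\le0$. Thus $2mx_+\ge x_+^2+q^2$, which implies $m\ge|q|$. Since $\mu=m-q\neq0$, we have $m>q$. It follows that $A\ge0$ and $x_-=(A+q^2)/x_+\ge0$. The identity

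$$
2(m-q)P=\big[(2m-q)x-q^2\big]^2+\big[2(m-q)x-q^2\big]v
$$

shows that $P(x_-)\ge0$. All Taylor coefficients of $P$ at $x_-$ are therefore nonnegative.

Now $x-x_-$ is a positive multiple of $(\rho-\rho_-)/(\rho+\rho_0)$, and $\rho_-+\rho_0>0$. Substitution in Eq. (5) gives (i). Statements (ii) and (iii) follow by covariance from $I(P)=-3A$ and $H(P)=3(x^2-A)^2+24\beta^2x$. ∎

## III. Deflection angle in the squashed Kerr–Newman–Gödel black hole spacetime

The optical metric (7) is spherically symmetric, so every ray lies in a plane and no generality is lost by taking $\theta=\pi/2$. A ray with impact parameter $u$ obeys $u^2(d\rho/d\phi)^2=Q-u^2\Delta$. If its closest approach is $\rho_s$, its deflection angle is

$$
\alpha(u)=2u\int_{\rho_s}^\infty\frac{d\rho}{\sqrt{Q-u^2\Delta}}-\pi .\tag{15}
$$

**Theorem 2 (photon sphere and deflection angle).** *A regular black hole has exactly one photon sphere outside its horizon, and it is unstable. Its radius $\rho_{ps}$ is the unique root of $Q'\Delta=Q\Delta'$ in $(\rho_+,\infty)$, and the critical impact parameter is $u_{ps}=\sqrt{U(\rho_{ps})}$.*

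*For $u>u_{ps}$, let $\rho_2,\rho_3,\rho_4$ be the roots of $Q-u^2\Delta$ other than $\rho_s$, and put $d_i=\rho_s-\rho_i$. Then*

$$
\alpha(u)=4u\,R_F(d_2d_3,\,d_2d_4,\,d_3d_4)-\pi ,\tag{16}
$$

*where $R_F(b_1,b_2,b_3)=\frac12\int_0^\infty\prod_i(t+b_i)^{-1/2}dt$ is Carlson's elliptic integral. As $\varepsilon=u/u_{ps}-1\to0^+$,*

$$
\alpha=-\bar a\ln\varepsilon+\bar b+O(\varepsilon\ln\varepsilon),\tag{17}
$$

*with*

$$
\bar a=\frac{u_{ps}}{\sqrt{G_0}},\qquad \bar b=-\pi+\bar a\ln\frac{32\,G_0^3}{u_{ps}^2\,\Delta(\rho_{ps})\,\big(G_1+2\sqrt{G_0}\big)^2},\tag{18}
$$

*where $G_0=\frac12Q''(\rho_{ps})-u_{ps}^2$ and $G_1=\frac16Q'''(\rho_{ps})$.*

**Proof.** Partial fractions give

$$
U''=2+\frac{2}{\rho_+-\rho_-}\left[\frac{Q(\rho_+)}{(\rho-\rho_+)^3}-\frac{Q(\rho_-)}{(\rho-\rho_-)^3}\right].
$$

Part (i) of the Lemma gives $Q(\rho_+)>Q(\rho_-)\ge0$, so $U''>2$ for $\rho>\rho_+$. Since $U$ diverges at $\rho_+$ and at infinity, it has exactly one critical point, a non-degenerate minimum. This is the unstable photon sphere. In particular $G_0=\frac12\Delta U''>0$ there, and $G_1>0$ by the Lemma.

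Equation (16) follows from Eq. (15) by the substitution $t=d_2d_3d_4/(\rho-\rho_s)$.

At $u=u_{ps}$ we have $Q-u^2\Delta=y^2(G_0+G_1y+y^2)$ with $y=\rho-\rho_{ps}$. The two factors are coprime, so the factorization persists for small $\varepsilon$ and depends analytically on it:

$$
Q-u^2\Delta=(y^2-\delta^2)\,G(y).
$$

Here the origin of $y$ and the coefficients of the monic quadratic $G$ have moved by $O(\varepsilon)$. Evaluating at $\rho_{ps}$ gives

$$
\delta^2=\frac{2u_{ps}^2\Delta(\rho_{ps})}{G_0}\,\varepsilon+O(\varepsilon^2).\tag{19}
$$

Put $\Gamma=G^{-1/2}$ and $K=(y^2-\delta^2)^{-1/2}-y^{-1}$. The integral in Eq. (15) is the sum of $\int_\delta^\infty\Gamma\,dy/y$ and $\int_\delta^\infty K\Gamma\,dy$. With $G_0,G_1$ temporarily denoting the perturbed coefficients, the first is elementary:

$$
\begin{aligned}
\int_\delta^\infty\frac{\Gamma\,dy}{y}&=\frac1{\sqrt{G_0}}\ln\frac{2G_0+G_1\delta+2\sqrt{G_0G(\delta)}}{\delta\,(G_1+2\sqrt{G_0})}\\
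&=\Gamma(0)\ln\frac{4G_0}{\delta\,(G_1+2\sqrt{G_0})}-\Gamma'(0)\,\delta+O(\delta^2).
\end{aligned}
$$

For the second, we use $\int_\delta^\infty K\,dy=\ln2$ and $\int_\delta^\infty yK\,dy=\delta$. The remainder $\Gamma-\Gamma(0)-\Gamma'(0)y$ is bounded by a constant times $\min(y,y^2)$, and $K=O(\delta^2/y^3)$ for $y\ge2\delta$. Hence

$$
\int_\delta^\infty K\Gamma\,dy=\Gamma(0)\ln2+\Gamma'(0)\,\delta+O(\delta^2\ln\delta).
$$

The terms linear in $\delta$ cancel in the sum. Inserting Eq. (19) gives Eqs. (17) and (18). ∎

For the Schwarzschild polynomials $Q=\rho^4$ and $\Delta=\rho(\rho-2)$, Eq. (18) returns the known values $\bar a=1$ and $\bar b=\ln[216(7-4\sqrt3)]-\pi$ [3]. Uniqueness of the photon sphere for several other supergravity families was shown in Ref. [21].

**Theorem 3 (sharp bounds).** *For every regular black hole,*

$$
1<\bar a<\sqrt{2+\sqrt3}\,,\tag{20}
$$

*and neither constant can be improved.*

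**Proof.** Set

$$
\gamma=\frac1{\bar a},\qquad \eta=\frac{\rho_{ps}-\rho_+}{\rho_{ps}-\rho_-}\in(0,1),\qquad z=\frac{\rho-\rho_{ps}}{\rho_{ps}-\rho_+}.
$$

Then $\Delta/\Delta(\rho_{ps})=(1+z)(1+\eta z)$. The photon sphere condition and $G_0=\gamma^2u_{ps}^2$ give

$$
\frac{Q}{Q(\rho_{ps})}=(1+z)(1+\eta z)+z^2\big(\eta\gamma^2+e_3z+e_4z^2\big)\tag{21}
$$

for some $e_3$ and some $e_4>0$.

Part (i) of the Lemma implies $(\rho-\rho_-)Q'<4Q$ for $\rho>\rho_-$. At $z=0$ this reads $1+1/\eta<4$, so $\eta>1/3$. Part (iii) at $z=0$ then gives

$$
1+\gamma^2\le\frac{3(1+\eta)^2}{8\eta}<2 ,
$$

which is the lower bound on $\bar a$.

The inner horizon is at $z=-1/\eta$, so $Q(\rho_-)\ge0$ means $e_3\le\eta^2\gamma^2+e_4/\eta$. Combining this with part (ii), we get

$$
\eta^2(1+\gamma^2)^2+12e_4\;\le\;3(1+\eta)e_3\;\le\;3(1+\eta)\eta^2\gamma^2+3\Big(1+\frac1\eta\Big)e_4 .
$$

The last term is smaller than $12e_4$. Hence $(1+\gamma^2)^2<3(1+\eta)\gamma^2<6\gamma^2$. This forces $\gamma^2>2-\sqrt3$, which is the upper bound on $\bar a$.

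For $a=q=j=0$, the limit $\rho_0\to0$ at fixed $\rho_+$ gives the Schwarzschild polynomials, so $\bar a\to1$.

For the other end, take $j=0$, $q=a=1$ and $m=1+\epsilon$ with $\epsilon>0$. Then $v=(x-1)(x-1-2\epsilon)$ and $P=x^3+2\epsilon x-1$, and the black hole is regular for $X>1+2\epsilon$. Let $\epsilon\to0$ and $X\to\infty$, and use the variable $y=X\rho/\rho_0-1$. Up to constant factors, $\Delta\to y^2$ and $U\to y+3+3/y$, locally uniformly with all derivatives on $y>0$. The minimum of $U$ therefore tends to $y=\sqrt3$, where $\gamma^2=\Delta U''/(2U)\to2-\sqrt3$. ∎

The lower bound in Eq. (20) is of the kind known to follow from energy conditions [22]. The upper bound depends on the algebraic structure of this family.

Theorem 1 shows that lensing sees at most the twin. The next result shows that it sees all of it.

**Theorem 4 (inverse problem).** *Two regular black holes have the same function $\alpha(u)$ if and only if their twins have the same $m$, $X$, $a^2$, $q^2$ and $qa^2$.*

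**Proof.** At $j=0$ these five numbers fix $P$, $v$ and $X$, so they fix $\alpha$.

For the converse we use the Abel inversion familiar from classical scattering theory. Write $\rho=\frac12(\rho_++\rho_-)+\frac12(\rho_+-\rho_-)\cosh\chi$, so that $d\chi=d\rho/\sqrt\Delta$. Outside the photon sphere $U$ is increasing, and Eq. (15) becomes

$$
\frac{\alpha(u)+\pi}{2u}=\int_{u^2}^\infty\frac{d\chi}{dU}\,\frac{dU}{\sqrt{U-u^2}} .
$$

Inversion determines $U(\chi)$ in that region up to a shift of $\chi$. The function $U$ is analytic for $\chi>0$ and diverges at $\chi=0$, which fixes the shift. Its growth $U\sim(\rho_+-\rho_-)^2e^{2\chi}/16$ fixes $\rho_+-\rho_-$. Thus $\alpha$ determines $Q$ and $\Delta$ up to a translation of $\rho$.

For the twin, $P=x^3+Ax-\beta^2$ with $A\geq0$ has no negative root. Hence $-\rho_0$ is the smallest real root of $Q$. This identifies the function $\rho+\rho_0$, and with it $X=4\Delta(-\rho_0)$. The three roots of $P$ sum to zero, and $x=X[1-\rho_0/(\rho+\rho_0)]$. The other three roots $\rho_i$ of $Q$ therefore satisfy

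$$
\sum_i\frac1{\rho_i+\rho_0}=\frac3{\rho_0},
$$

which determines $\rho_0$.

We now know $x(\rho)$, and hence $P$ and $v$. Their coefficients give $m$, $q^2$, $q^2a^2$ and $(m-q)a^2$. If $q\ne0$, the ratio $q^2a^2/q^2$ gives $a^2$. If $q=0$, then $a^2=A/(2m)$. In both cases $qa^2$ follows. ∎

The only ambiguities left in the twin are the sign of $a$ and, when $a=0$, the sign of $q$.

## IV. Observational gravitational lensing parameters

Take the source and the observer to be far from the lens and nearly aligned with it, with the lens at distance $D_{OL}$. To leading order in the strong deflection limit [3], the limiting image position, the separation of the outermost image, and its relative magnitude are

$$
\theta_\infty=\frac{u_{ps}}{D_{OL}},\qquad s=\theta_\infty\,e^{(\bar b-2\pi)/\bar a},\qquad r_m=\frac{5\pi}{\bar a\ln10}.\tag{22}
$$

By Theorem 1, these observables coincide with those of a black hole with $j=0$. The same holds for the exact image positions, magnifications and time delays.

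Theorem 3 gives a prediction that contains no free parameter:

$$
\frac{5\pi\sqrt{2-\sqrt3}}{\ln10}<r_m<\frac{5\pi}{\ln10}.\tag{23}
$$

The endpoints are approximately $3.531$ and $6.822$. A value outside this interval would exclude the entire regular family. In particular, the larger values of $r_m$ tabulated in Ref. [15], which reach $11.36$, cannot belong to regular black holes.

The black holes of Refs. [14,15] have $a=0$. In that case $P=x^3(B-4j^2x)$ and

$$
Q=\rho^3(\rho+\rho_1),\qquad \rho_1=\frac{B\rho_0}{B-4j^2X}\ \ge\rho_0 .\tag{24}
$$

The twin is the static black hole of Ref. [5] with the same $\rho_\pm$ and with $\rho_0$ replaced by $\rho_1$.

We now specialize to $a=q=0$, the case of Ref. [14], where $\rho_-=0$ and $\rho_+\equiv\rho_H$. The photon sphere equation becomes $2\rho^2+(\rho_1-3\rho_H)\rho-2\rho_1\rho_H=0$. At the critical impact parameter,

$$
Q-u_{ps}^2\Delta=(\rho-\rho_{ps})^2\,\rho\,(\rho+\rho_1+2\rho_{ps}),
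$$

so $G_0=\rho_{ps}(\rho_1+3\rho_{ps})$ and $G_1=\rho_1+4\rho_{ps}$. Equation (18) gives $\bar a^2=\rho_{ps}/(3\rho_H-\rho_{ps})$, which increases from $1$ to $2$ as $\rho_1/\rho_H$ runs from $0$ to $\infty$. Eliminating $\rho_{ps}$, we obtain

$$
\frac{\rho_1}{\rho_H}=\frac{9\bar a^2(\bar a^2-1)}{(1+\bar a^2)(2-\bar a^2)},\qquad 
\frac{u_{ps}}{\rho_H}=\frac{3\sqrt3\,\bar a^3}{(1+\bar a^2)\sqrt{2-\bar a^2}},\tag{25}
$$

$$
\bar b=-\pi+\bar a\ln\frac{864}{(2\bar a^2-1)\big(\sqrt3+\sqrt{2-\bar a^2}\big)^4}.\tag{26}
$$

At $j=0$ this is the optical geometry of the dilaton black hole with coupling $\sqrt3$, whose coefficients were found in Ref. [18]. Equations (25) and (26) hold for every $j$. The ratio $s/\theta_\infty$ is therefore a fixed function of $r_m$, and only two of the three observables are independent.

The degeneracy can be displayed explicitly. We have

$$
X=4\rho_0(\rho_0+\rho_H),\qquad x_+=2mB=4\rho_0\rho_H,\qquad 4j^2X=B\Big(1-\frac{\rho_0}{\rho_1}\Big).
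$$

Together with $B=1-8j^2m$, these relations give

$$
B=\frac{\rho_0(\rho_1+\rho_H)}{\rho_1(\rho_0+\rho_H)},\qquad 16j^2=\frac{(\rho_1+\rho_H)(\rho_1-\rho_0)}{\rho_1^2(\rho_0+\rho_H)^2}.\tag{27}
$$

Conversely, for fixed $\rho_H$ and $\rho_1$, they define a regular black hole for each $\rho_0\in(0,\rho_1]$. Any lensing data that fit this model are thus fitted equally well by every $j$ with

$$
0\le|j|<\frac1{4\rho_H}\sqrt{1+\frac{\rho_H}{\rho_1}} .\tag{28}
$$

Massive particles break the degeneracy, because they feel the conformal factor $\rho(\rho+\rho_0)$ in Eq. (6). For the general family,

$$
Q(-\rho_0)=-\frac{4j^2X^4\rho_0^4}{P(X)},
$$

so $j=0$ exactly when $Q$ vanishes at the smaller root of this factor.

For $a=q=0$, one additional number is enough. Assume that stars follow five-dimensional geodesics with zero momentum along $\psi$. The four-dimensional part of Eq. (6) then governs their motion, and

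$$
-g_{\tau\tau}=\frac{(\rho+\rho_0)(\rho-\rho_H)}{\rho(\rho+\rho_1)}=1-\frac{2M_K}{\rho}+O(\rho^{-2}),\qquad 2M_K=\rho_H+\rho_1-\rho_0 .
$$

Here $M_K$ is the mass, in length units, inferred from Kepler's law. Equation (27) becomes

$$
16j^2=\frac{(\rho_1+\rho_H)(2M_K-\rho_H)}{\rho_1^2\,(\rho_1+2\rho_H-2M_K)^2}.\tag{29}
$$

By Eqs. (22) and (25), the quantities $r_m$ and $D_{OL}\theta_\infty$ give $\rho_H$ and $\rho_1$. Equation (29) then gives $|j|$. Within this model, Gödel rotation is present if and only if $2M_K>\rho_H$.

We finally compare with Ref. [14], which varies $j$ at fixed $\rho_0$ and fixed $\rho_M=2m\rho_0/(X-2m)$. For $\rho_M=1$, $\rho_0=0.4$ and $j=0.09$, our formulas give $\rho_H\simeq0.854$, $\rho_1\simeq0.429$ and $r_m\simeq6.515$, in agreement with Table I of that paper. There are two differences.

First, Ref. [14] identifies $\rho_M/2$ with the measured mass, whereas

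$$
2M_K=\rho_M+16j^2(\rho_0+\rho_M)(\rho_0^2-\rho_M^2)+O(j^4).
$$

The discrepancy is of the same order in $j$ as the effect being sought.

Second, as $\rho_0\to0$ at fixed $\rho_M$ and $j$, we also have $\rho_1\to0$. The four-dimensional metric then becomes exactly Schwarzschild with mass $M_K$. In this limit $\bar b$ cannot depend on $j$, and

$$
\frac{s}{\theta_\infty}=216(7-4\sqrt3)\,e^{-3\pi}\simeq1.25\times10^{-3}.
$$

The growth of $\bar b$ with $j$ reported in Ref. [14] at $\rho_0=0$, where the tabulated ratio reaches $2.19\times10^{-3}$, is incompatible with this. The corresponding entries of Ref. [15] agree with the constant value.

## V. Summary

We have shown that every regular squashed Kerr–Newman–Gödel black hole has the same optical geometry as an explicit regular black hole without Gödel rotation. The deflection angle determines this twin, up to signs, and nothing more. Lensing of light alone therefore cannot establish that $j\neq0$, however accurate the data. For the whole family the photon sphere is unique, the strong deflection coefficients are given by Eq. (18), and $\bar a$ obeys the sharp bounds (20).

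For the neutral black hole without Kerr rotation, the relativistic images satisfy the consistency relation (26). Adding the Keplerian mass determines $|j|$ through Eq. (29). Extremal horizons and modes with momentum along the extra dimension are not covered by our theorems.
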